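\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dbcoh}[1]{\mathrm{D}^{\mathrm{b}}(\op{coh}#1)}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
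\newcommand{\git}{/\!\!/}

\title[Wall crossing by naturality]{A short proof of the wall crossing theorem for derived categories of GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We give a short proof of the theorem of Ballard, Favero, and Katzarkov that compares derived categories of factorizations across an elementary wall crossing. All the orthogonality statements are deduced from the naturality of the weight filtration of a vector bundle on an unstable stratum. The argument uses no local cohomology, group cohomology, or completions, and it applies to factorizations directly.
\end{abstract}

\maketitle

\section{Introduction}

An action of a reductive group usually has many quotients in the sense of Geometric Invariant Theory (GIT). In good cases, as M.~Thaddeus \cite{Tha96} and I.~Dolgachev and Y.~Hu \cite{DH98} showed, neighboring quotients differ by the exchange of one unstable stratum for another. M.~Ballard, D.~Favero, and L.~Katzarkov \cite{BFK} determined the effect of this exchange on derived categories, both of coherent sheaves and of factorizations. The purpose of this paper is to give their theorem a simpler proof.

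We begin with the statement; the definitions are recalled in Section~\ref{sec:background}. Let a reductive group $G$ act on a smooth quasi-projective variety $X$, and let
\[
 X = X_+ \sqcup S_{\lambda} = X_- \sqcup S_{-\lambda}
\]
be an elementary wall crossing, attached to a one-parameter subgroup $\lambda$ and a component $Z$ of its fixed locus. Let $\eta_\pm \geq 0$ be the $(\pm\lambda)$-weight along $Z$ of the determinant of the normal bundle of $S_{\pm\lambda}$. Let $w$ be an invariant section of a $G$-line bundle $\cL$ that has $\lambda$-weight zero along $Z$. Put $\cX_\pm = [X_\pm/G]$ and $\cZ = [Z/C]$, where $C$ is the centralizer of $\lambda$. We write $\D(-,w)$ for the derived category of coherent factorizations of $w$, and $\D(\cZ,w)_j$ for the part of $\D(\cZ,w)$ of $\lambda$-weight $j$.

\begin{introtheorem}\label{thm:main}
Fix $d \in \mathbb{Z}$.
\begin{enumerate}
\item If $\eta_+ > \eta_-$, there are fully-faithful functors
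\[
 \Phi_d^+ : \D(\cX_-,w) \to \D(\cX_+,w), \qquad \Upsilon_j^+ : \D(\cZ,w)_j \to \D(\cX_+,w),
\]
for $d+\eta_- \leq j \leq d+\eta_+-1$, whose images form a semi-orthogonal decomposition
\[
 \D(\cX_+,w) = \langle \Upsilon^+_{d+\eta_-}, \ldots, \Upsilon^+_{d+\eta_+-1}, \Phi_d^+ \rangle.
\]
\item If $\eta_+ = \eta_-$, there is an exact equivalence $\Phi_d^+ : \D(\cX_-,w) \to \D(\cX_+,w)$.
\item If $\eta_+ < \eta_-$, then a) holds with $+$ and $-$, and $\lambda$ and $-\lambda$, interchanged:
\[
 \D(\cX_-,w) = \langle \Upsilon^-_{d+\eta_+}, \ldots, \Upsilon^-_{d+\eta_--1}, \Phi_d^- \rangle.
\]
\end{enumerate}
\end{introtheorem}

This is \cite[Theorem 3.5.2]{BFK}, where $\eta_\pm$ is written $-t(\mathfrak{K}^\pm)$. We do not need the assumption made there that $G\cdot Z$ has an invariant affine open cover. The version for coherent sheaves on GIT quotients, \cite[Theorem 1]{BFK}, is Corollary~\ref{cor:git} below.

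The proof rests on one observation. A vector bundle $V$ on the stratum $[S_\lambda/G]$ has a natural filtration $F_\bullet V$ whose graded pieces are the pullbacks $\pi^*V_j$ of the weight spaces of $V|_Z$. The functors $F_j$ are exact, so the diagram
\[
 V \longleftarrow F_jV \longrightarrow \pi^*V_j
\]
remains natural in the derived category. If $V$ has no weights above $j$, the left arrow is invertible. Naturality then forces every morphism from $V$ to an object $\pi^*A$ of weight $j$ to be determined by its restriction to $Z$. This computes the morphism spaces we need without computing any cohomology, and it makes no difference whether the differential squares to $0$ or to $w$. The theorem follows by taking cones and duals.

The plan of comparing two quotients through \emph{windows} in the derived category of $[X/G]$ is not ours. It comes from Y.~Kawamata \cite{Kaw02}, M.~Van den Bergh \cite{VdB04}, D.~Orlov \cite{Orl09}, M.~Herbst, K.~Hori, and D.~Page \cite{HHP}, and E.~Segal \cite{Seg11}. It was carried out in general in \cite{BFK} and, independently, by D.~Halpern-Leistner \cite{HL15}, whose definition of a window we use. The weight filtration, the functors $\Upsilon_j$, and the removal of an extreme weight by a cone are found in those two papers. Weight truncations are also central to the treatments of Ballard \cite{Bal17} and W.-K.~Yeung \cite{Yeu20}. Halpern-Leistner and I.~Shipman \cite{HLS16} describe adjoints of $\Upsilon_j$ by restriction to $Z$, and the use of duality to pass between the two ends of a window goes back to \cite{Orl09}. Closest in spirit to our observation is \cite[Section 1.1]{HL20}, where weight truncations on a stratum are obtained, in the language of $\infty$-categories, from an action of the monoid $[\mathbb{A}^1/\Gm]$.

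Our contribution is to show that the naturality of the filtration can replace the technical core of these proofs. In \cite{BFK}, restriction is shown to be fully-faithful on a window by estimating the weights of local cohomology, as in C.~Teleman's quantization theorem \cite{Tel00}. That argument uses a \v{C}ech cover, two completions, and invariants under a parabolic subgroup, and a second local computation is needed for $\Upsilon_j$. The proofs in \cite{HL15,HL20}, which also cover singular spaces that we do not treat, construct weight truncations of local cohomology complexes. Along that route, factorizations are reached by a further step from sheaves; see \cite{HL15} and \cite[Proposition 2.1]{Pad21}. Here none of these steps occurs, and the only derived functors we evaluate are the Tor and Ext sheaves of a regular embedding.

Section~\ref{sec:background} contains the definitions and the general facts about factorizations that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and specialized to GIT quotients in Section~\ref{sec:git}.

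\section{Background}\label{sec:background}

We work over an algebraically closed field of characteristic zero. Throughout, $G$ is a reductive group acting on a smooth quasi-projective variety $X$, and $\cX = [X/G]$. Sheaves on a quotient stack are identified with equivariant sheaves.

\subsection{HKKN stratifications}

Fix a one-parameter subgroup $\lambda : \Gm \to G$. Let $P$ be the group of those $g \in G$ for which $\lambda(\alpha)g\lambda(\alpha)^{-1}$ has a limit as $\alpha \to 0$. Then $P = U \rtimes C$, where $U$ consists of the elements with limit $1$ and $C$ is the centralizer of $\lambda$. Let $Z$ be a connected component of the fixed locus $X^\lambda$ that is preserved by $C$, as is automatic when $G$ is connected. Set
\[
 Y = \{ x \in X \mid \lim_{\alpha\to 0}\lambda(\alpha)x \in Z \}, \qquad S_\lambda = G\cdot Y,
\]
and let $\pi : Y \to Z$ be the limit map. The group $P$ preserves $Y$, and $\pi$ is $U$-invariant and $C$-equivariant.

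\begin{definition}
A section $s$ of an equivariant sheaf over a $\lambda$-invariant open set has \textbf{weight} $j$ if $\lambda(\alpha)^*s = \alpha^j s$. A vector bundle $A$ on $\cZ = [Z/C]$ splits naturally into its weight spaces, $A = \bigoplus_j A_j$.
\end{definition}

Thus $\lambda(\alpha)$ acts by $\alpha^{-j}$ on the fibers of the sheaf $A_j$, and by $\alpha^j$ on those of $\op{Spec}\op{Sym}A_j$. This is the sign convention of \cite{BFK}.

\begin{proposition}\label{prop:BB}
The subvarieties $Z$ and $Y$ are smooth, and $\pi$ is a Zariski-locally trivial bundle of affine spaces. The algebra $R = \pi_*\cO_Y$ has weights $\geq 0$, with $R_0 = \cO_Z$. For $x \in Z$, the subspace $T_xY \subset T_xX$ is the sum of the eigenspaces on which $\lambda(\alpha)$ acts by a non-negative power of $\alpha$.
\end{proposition}

\begin{proof}
See Bia\l{}ynicki-Birula \cite[Theorem 4.1]{BB}.
\end{proof}

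\begin{definition}
The decomposition $X = X_+ \sqcup S_\lambda$ is an \textbf{elementary HKKN stratification} if $S_\lambda$ is closed and the action map $G \times^P Y \to S_\lambda$ is an isomorphism. An \textbf{elementary wall crossing} consists of two such stratifications, $X = X_\pm \sqcup S_{\pm\lambda}$, defined by $\lambda$ and its inverse $-\lambda$ with the same $Z$.
\end{definition}

For such a stratification, $S_\lambda$ is smooth and
\[
 \cS := [S_\lambda/G] \cong [Y/P].
\]
We regard $\pi$ as a morphism $\cS \to \cZ$ and write $i : \cS \to \cX$ for the inclusion. Let $\cN$ be the normal bundle of $i$ and $c$ its rank. At $x \in Z$, the fiber of $\cN$ is a quotient of $T_xX/T_xY$. Hence \emph{all weights of $\cN|_Z$ are positive}. We denote their sum by $\eta$; the case $c = \eta = 0$ is allowed. For a wall crossing, the two values of $\eta$ are the numbers $\eta_\pm$ of Theorem~\ref{thm:main}.

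As for any regular embedding, the Koszul complex gives canonical, hence equivariant, isomorphisms
\begin{equation}\label{eq:koszul}
\begin{aligned}
 \mathcal{T}\!or_p^{\cO_X}(i_*V, i_*\cO_\cS) &\cong i_*(V \otimes \textstyle\bigwedge^p \cN^\vee), \\
 \mathcal{E}\!xt^p_{\cO_X}(i_*V,\cO_X) &\cong \begin{cases} i_*(V^\vee \otimes \det\cN) & p = c, \\ 0 & p \neq c, \end{cases}
\end{aligned}
\end{equation}
for every vector bundle $V$ on $\cS$.

\subsection{Triangulated categories}

A \textbf{semi-orthogonal decomposition} $\mathcal{D} = \langle \mathcal{A},\mathcal{B} \rangle$ is a pair of full triangulated subcategories such that $\Hom(\mathcal{B},\mathcal{A}) = 0$ and every $E \in \mathcal{D}$ lies in an exact triangle $B \to E \to A$ with $A \in \mathcal{A}$ and $B \in \mathcal{B}$. Longer decompositions are obtained by iteration. A fully-faithful functor appearing in a decomposition stands for its essential image.

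\begin{lemma}\label{lem:verdier}
Let $\cT \subset \mathcal{D}$ be a thick subcategory. If $\Hom(E,\cT) = 0$ or $\Hom(\cT,E') = 0$, then $\Hom_{\mathcal{D}}(E,E') = \Hom_{\mathcal{D}/\cT}(E,E')$.
\end{lemma}

\begin{proof}
This is due to Verdier. The right side is the colimit of $\Hom(E,E'')$ over the maps $E' \to E''$ with cone in $\cT$. In the first case this system is constant. The second case is dual.
\end{proof}

\subsection{Factorization categories}

Let $w$ be a section of a line bundle $\cL$ on $\cX$. We keep the same letters for their restrictions. The following definition is due to L.~Positselski; see \cite{EP15}.

\begin{definition}
A \textbf{factorization} of $w$ is a sequence of coherent sheaves $E^n$ on $\cX$ and maps $\delta^n : E^n \to E^{n+1}$, with $(E^{n+2},\delta^{n+2}) = (E^n,\delta^n) \otimes \cL$ and $\delta^{n+1}\delta^n = w$. Factorizations form an abelian category $\op{coh}(\cX,w)$. Shifts, cones, homotopies, and totalizations are defined as for complexes. The \textbf{derived category} $\D(\cX,w)$ is the quotient of the homotopy category by the thick subcategory generated by the totalizations of short exact sequences.
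\end{definition}

In particular, short exact sequences give exact triangles, and quasi-isomorphic bounded complexes over $\op{coh}(\cX,w)$ have isomorphic totalizations in $\D(\cX,w)$.

\begin{remark}
In \cite{BFK}, the acyclicity of a coherent factorization is tested among quasi-coherent ones. This gives the same category: a map from a coherent factorization to an iterated cone of totalized exact sequences lands in a coherent subfactorization of the same form.
\end{remark}

\begin{proposition}\label{prop:resolve}
Every factorization has a finite resolution by locally-free factorizations. Carrying out the construction of $\D(\cX,w)$ with locally-free factorizations alone gives an equivalent category.
\end{proposition}

\begin{proof}
See \cite[Proposition 3.14]{BFK14}.
\end{proof}

This applies to $\cX$, $\cS$, and $\cZ$, and has three formal consequences.
\begin{itemize}
\item An exact functor between categories of vector bundles that commutes with $-\otimes\cL$ and with multiplication by $w$ induces an exact functor between derived categories. A natural transformation of such functors, compatible with $-\otimes\cL$, remains natural there, since every morphism is a composite of honest morphisms and their inverses.
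\item In particular, pullbacks are defined on locally-free representatives. From now on $i^*$ and restriction to $Z$ are understood in this sense. The functor $i_*$ is exact, and the usual adjunction between $i^*$ and $i_*$ passes to the derived categories \cite[Derived Categories, ``Deriving adjoints'']{Stacks}.
\item Dualizing the components, and changing the sign of every other differential, gives an exact anti-equivalence $E \mapsto E^\vee$ from $\D(\cX,w)$ to $\D(\cX,-w)$. It commutes with pullback, and $E^{\vee\vee} \cong E$.
\end{itemize}

The last general fact is the localization theorem, for which see \cite[Theorem 1.10]{EP15} and \cite[Section 2]{Hir17}. It holds for any closed invariant subvariety, and we include a proof.

\begin{lemma}\label{lem:localize}
Let $\cT \subset \D(\cX,w)$ be the thick subcategory generated by $i_*\D(\cS,w)$. Restriction induces an equivalence $\D(\cX,w)/\cT \to \D(\cX_+,w)$.
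\end{lemma}

\begin{proof}
Every factorization on $\cX_+$ extends to $\cX$: inside its direct image, choose coherent extensions $E^n$ of the components and take the subfactorization $E^n + \delta E^{n-1}$. Subobjects of a restriction extend, by taking preimages. Applying this to graphs shows that $\op{coh}(\cX_+,w)$ is the Serre quotient of $\op{coh}(\cX,w)$ by the factorizations supported on $S_\lambda$. These lie in $\cT$, as one sees by filtering them by powers of the ideal of $S_\lambda$. So the functor $\op{coh}(\cX,w) \to \D(\cX,w)/\cT$ factors through an additive functor
\[
 e : \op{coh}(\cX_+,w) \to \D(\cX,w)/\cT,
\]
which commutes with shifts. Up to isomorphism, every morphism and every short exact sequence on $\cX_+$ is a restriction. Hence $e$ takes cone sequences to exact triangles and kills totalizations of short exact sequences. It also kills null-homotopic maps, since they factor through cones of identity maps. Therefore $e$ descends to $\D(\cX_+,w)$, and by construction it is inverse to restriction.
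\end{proof}

\section{Main result}\label{sec:main}

Until Section~\ref{sec:cross} we fix a single elementary HKKN stratification $X = X_+ \sqcup S_\lambda$ and assume that $\cL|_Z$ has weight zero. Everything we prove for $w$ applies equally to $-w$.

\subsection{Preliminaries}

For a vector bundle or an object of the derived category on $\cX$ or $\cS$, we write $E_j$ for the weight $j$ part of $E|_Z$, and similarly $f_j$ for a morphism $f$. Only finitely many $E_j$ are nonzero. Let $\D(\cZ,w)_j$ be the full subcategory of objects $A$ with $A_l \cong 0$ for $l \neq j$. Each of its objects has a locally-free representative with components of weight $j$.

\begin{definition}
For $I \subset \mathbb{Z}$, the \textbf{window} $\cW_I \subset \D(\cX,w)$ is the thick subcategory of objects $E$ with $E_j \cong 0$ for all $j \notin I$.
\end{definition}

Duality takes the window $\cW_I$ for $w$ to the window $\cW_{-I}$ for $-w$. We first construct the filtration described in the introduction.

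\begin{lemma}\label{lem:filtration}
Every vector bundle $V$ on $\cS$ has a finite increasing filtration by subbundles $F_jV$, with $(F_jV)|_Z = \bigoplus_{l \leq j}V_l$, and isomorphisms
\[
 F_jV/F_{j-1}V \cong \pi^*V_j
\]
that restrict to the identity on $Z$. These data are natural in $V$, and each functor $F_j$ is exact. If $V = \pi^*A$ with $A$ of weight $j$, then $F_{j-1}V = 0$, $F_jV = V$, and the isomorphism is the identity.
\end{lemma}

\begin{proof}
View $V$ as a $P$-equivariant bundle on $Y$. Since $\pi$ is affine, $V$ corresponds to the graded $R$-module $M = \pi_*V$. Let $F_jM$ be the submodule generated by the sections of weight $\leq j$. Locally on $Z$, lift a homogeneous basis of $M/R_{>0}M = V|_Z$ to homogeneous sections of $M$. They generate $M$ by the graded Nakayama lemma, and their number is the rank of $V$, so they form a basis. As $R$ has weights $\geq 0$, the submodule $F_jM$ is spanned by the basis elements of weight $\leq j$. Thus it defines a subbundle $F_jV$, the weight $j$ part of $F_jM/F_{j-1}M$ is $V_j$, and multiplication
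\[
 R \otimes_{\cO_Z} V_j \to F_jM/F_{j-1}M
\]
is an isomorphism. All of this is natural and $C$-equivariant.

It remains to consider $u \in U$. Let $m \in M$ have weight $l$, and write $u^*m = \sum_n m_n$ with $m_n$ of weight $n$. Then
\[
 \bigl(\lambda(\alpha)u\lambda(\alpha)^{-1}\bigr)^*m = \sum_n \alpha^{l-n}m_n,
\]
and the left side tends to $m$ as $\alpha \to 0$. So $u^*m - m$ is a sum of terms of weight $< l$. Hence $U$ preserves $F_jM$ and acts trivially on the weight $j$ part of $F_jM/F_{j-1}M$, which proves $P$-equivariance. Finally, $F_j$ is exact because the functors $V \mapsto \pi^*V_l$ are, and the last assertion is clear from the construction.
\end{proof}

Applied to $w : \cO_\cS \to \cL|_\cS$, the lemma shows that the pair $(\cL,w)$ on $\cS$ is pulled back from $\cZ$. The construction therefore commutes with $-\otimes\cL$, and filters every locally-free factorization on $\cS$ by subfactorizations. By Proposition~\ref{prop:resolve}, we obtain functors $\pi^*$ and $F_j$ on the derived categories, together with morphisms
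\begin{equation}\label{eq:natural}
 V \xleftarrow{\ p_V\ } F_jV \xrightarrow{\ q_V\ } \pi^*V_j
\end{equation}
that are natural in $V \in \D(\cS,w)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $V \in \D(\cS,w)$ satisfy $V_l \cong 0$ for $l > j$, and let $A \in \D(\cZ,w)_j$. Then $f \mapsto f_j$ is a bijection
\[
 \Hom(V,\pi^*A) \to \Hom(V_j,A).
\]
\end{lemma}

\begin{proof}
The cone of $p_V$ is an iterated extension of the objects $\pi^*V_l$ with $l > j$, so $p_V$ is invertible. Put $h = q_V p_V^{-1} : V \to \pi^*V_j$, and note that $h_j$ is the identity. For $\pi^*A$, both maps in \eqref{eq:natural} are identities. Naturality thus gives, for any $f : V \to \pi^*A$,
\[
 f \circ p_V = F_j(f) = \pi^*(f_j) \circ q_V, \qquad\text{that is,}\qquad f = \pi^*(f_j) \circ h.
\]
Hence $g \mapsto \pi^*(g) \circ h$ is inverse to $f \mapsto f_j$.
\end{proof}

\subsection{Wall contributions}

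We transport Lemma~\ref{lem:key} to $\cX$ by means of the functors
\[
 \Upsilon_j = i_*\pi^* : \D(\cZ,w)_j \to \D(\cX,w).
\]

\begin{lemma}\label{lem:weights}
Let $A \in \D(\cZ,w)_j$.
\begin{enumerate}
\item We have $\Upsilon_jA \in \cW_{[j-\eta,j]}$, and the counit $i^*i_*\pi^*A \to \pi^*A$ induces an isomorphism $(\Upsilon_jA)_j \to A$.
\item We have $(\Upsilon_jA)^\vee \cong \Upsilon_{\eta-j}B$ for some $B \in \D(\cZ,-w)_{\eta-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ locally-free with components of weight $j$, and choose a finite locally-free resolution $Q_\bullet \to i_*\pi^*A$ in $\op{coh}(\cX,w)$.

By \eqref{eq:koszul}, the homology of $Q_\bullet|_\cS$ is locally-free, so taking homology commutes with further restriction to $Z$. Thus $H_0(Q_\bullet|_Z) = A$, and $H_p(Q_\bullet|_Z)$ has components $A^n \otimes \bigwedge^p\cN^\vee|_Z$. For $p > 0$ these have weights in $[j-\eta,j-1]$. The weight $l$ part of $Q_\bullet|_Z$ is therefore exact for $l \notin [j-\eta,j]$, and is a resolution of $A$ for $l = j$. Totalizing gives a).

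Again by \eqref{eq:koszul}, the complex $Q_\bullet^\vee$ has cohomology only in degree $c$. That cohomology is $i_*V$, for a locally-free factorization $V$ of $-w$ whose components have the single weight $\eta-j$ along $Z$. By Lemma~\ref{lem:filtration}, $V \cong \pi^*V_{\eta-j}$. This gives b), with $B = V_{\eta-j}[-c]$.
\end{proof}

From now on we identify $(\Upsilon_jA)_j$ with $A$.

\begin{proposition}\label{prop:hom}
For $E \in \cW_{\leq j}$ and $A \in \D(\cZ,w)_j$, the map $f \mapsto f_j$ is a bijection
\[
 \Hom(E,\Upsilon_jA) \to \Hom(E_j,A).
\]
\end{proposition}

\begin{proof}
It is the adjunction $\Hom(E,i_*\pi^*A) = \Hom(i^*E,\pi^*A)$ followed by the bijection of Lemma~\ref{lem:key}.
\end{proof}

\begin{corollary}\label{cor:sod}
Each $\Upsilon_j$ is fully-faithful. If $b-a \geq \eta$, then
\[
 \cW_{[a,b]} = \langle \Upsilon_b, \cW_{[a,b-1]} \rangle.
\]
\end{corollary}

\begin{proof}
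For the first claim, take $E = \Upsilon_jA'$ in Proposition~\ref{prop:hom}. The image of $\Upsilon_b$ lies in $\cW_{[b-\eta,b]} \subset \cW_{[a,b]}$, and by the proposition it receives no nonzero maps from $\cW_{[a,b-1]}$. For $E \in \cW_{[a,b]}$, the proposition provides $f : E \to \Upsilon_b(E_b)$ with $f_b$ the identity. The cone of $f$ lies in $\cW_{[a,b-1]}$.
\end{proof}

\subsection{Fully-faithfulness}

We now study restriction to $\cX_+$ on a window of $\eta$ consecutive weights.

\begin{proposition}\label{prop:ff}
For every $b \in \mathbb{Z}$, restriction $\cW_{[b-\eta+1,b]} \to \D(\cX_+,w)$ is fully-faithful.
\end{proposition}

\begin{proof}
Write $\D = \D(\cX,w)$. Let $\cT_{>b}$ and $\cT_{\leq b}$ be the thick subcategories generated by the images of the $\Upsilon_j$ with $j > b$ and with $j \leq b$. By Lemma~\ref{lem:filtration}, every object $V$ of $\D(\cS,w)$ is an iterated extension of the $\pi^*V_j$. So $\cT_{>b}$ and $\cT_{\leq b}$ together generate the category $\cT$ of Lemma~\ref{lem:localize}. We have
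\begin{equation}\label{eq:orth}
 \Hom(\cW_{\leq b},\cT_{>b}) = 0, \qquad \Hom(\cT_{\leq b},\cW_{>b-\eta}) = 0.
\end{equation}
The first equality follows from Proposition~\ref{prop:hom}. By Lemma~\ref{lem:weights}~b), duality takes $\cT_{\leq b}$ into $\cT_{>\eta-b-1}$, and it takes $\cW_{>b-\eta}$ to $\cW_{\leq \eta-b-1}$. So the second equality follows from the first, applied to $-w$ and $\eta-b-1$.

Let $E,E' \in \cW_{[b-\eta+1,b]}$. By \eqref{eq:orth} and Lemma~\ref{lem:verdier}, passing to $\D/\cT_{>b}$ does not change the morphisms out of an object of $\cW_{\leq b}$. This applies to $E$ and, by Lemma~\ref{lem:weights}~a), to the objects of $\cT_{\leq b}$. In particular, $\Hom(\cT_{\leq b},E')$ still vanishes in $\D/\cT_{>b}$. A second use of Lemma~\ref{lem:verdier} gives
\[
 \Hom_{\D}(E,E') = \Hom_{\D/\cT_{>b}}(E,E') = \Hom_{\D/\cT}(E,E'),
\]
and $\D/\cT = \D(\cX_+,w)$ by Lemma~\ref{lem:localize}.
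\end{proof}

\subsection{Essential surjectivity}

The decomposition of Corollary~\ref{cor:sod} moves any object into such a window.

\begin{proposition}\label{prop:es}
For every $b \in \mathbb{Z}$, restriction $\cW_{[b-\eta+1,b]} \to \D(\cX_+,w)$ is essentially surjective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:localize}, any object of $\D(\cX_+,w)$ extends to some $E \in \cW_{[a,b']}$, and we may take $a \leq b-\eta+1$ and $b' \geq b$. Objects in the image of $\Upsilon_j$ vanish on $\cX_+$. So, as long as the interval contains more than $\eta$ integers, Corollary~\ref{cor:sod} lets us lower its upper end by one without changing the restriction of $E$. We may thus assume that $E \in \cW_{[a,b]}$. The same procedure replaces $E^\vee \in \cW_{[-b,-a]}$ by an object of $\cW_{[-b,-b+\eta-1]}$. The dual of that object is the required extension.
\end{proof}

\subsection{Varying the stratification}\label{sec:cross}

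It remains to apply these results on both sides of the wall.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume $\eta_+ \geq \eta_-$. We index all windows by $\lambda$-weights; the $(-\lambda)$-weights are their negatives. Put $b = d+\eta_++\eta_--1$. By Propositions~\ref{prop:ff} and~\ref{prop:es}, applied to $\lambda$ and to $-\lambda$, the restrictions
\[
 r_+ : \cW_{[d+\eta_-,b]} \to \D(\cX_+,w), \qquad r_- : \cW_{[d+\eta_+,b]} \to \D(\cX_-,w)
\]
are equivalences. Let $\Upsilon'_j : \D(\cZ,w)_j \to \D(\cX,w)$ be the functor $i_*\pi^*$ for the stratum $S_{-\lambda}$. Corollary~\ref{cor:sod} for $-\lambda$ says that $\Upsilon'_j$ is fully-faithful, and that $\cW_{[j,b]} = \langle \Upsilon'_j,\cW_{[j+1,b]} \rangle$ whenever $j \leq b-\eta_- = d+\eta_+-1$. Hence
\[
 \cW_{[d+\eta_-,b]} = \langle \Upsilon'_{d+\eta_-}, \ldots, \Upsilon'_{d+\eta_+-1}, \cW_{[d+\eta_+,b]} \rangle.
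\]
Apply $r_+$, and set $\Upsilon_j^+ = r_+\Upsilon'_j$ and $\Phi_d^+ = r_+r_-^{-1}$. If $\eta_+ = \eta_-$, the two windows coincide and $\Phi_d^+$ is an equivalence.
\end{proof}

\section{Application to GIT quotients}\label{sec:git}

In this section we recover the form of the theorem given in the introduction of \cite{BFK}.

\subsection{Background on walls}

Let $X$ be smooth and projective, and let $\cL_\pm$ be ample $G$-line bundles. For $t \in [-1,1]$, let $X^{\mathrm{ss}}(t)$ be the semi-stable locus of $\cL_-^{(1-t)/2} \otimes \cL_+^{(1+t)/2}$.

\begin{theorem}\label{thm:DHT}
Suppose that $X^{\mathrm{ss}}(t)$ has a constant value $X^{\mathrm{ss}}(-)$ for $t < 0$ and a constant value $X^{\mathrm{ss}}(+)$ for $t > 0$. Suppose also that the complement of their union in $X^{\mathrm{ss}}(0)$ is connected, and that each of its points has stabilizer $\Gm$. Then there is an elementary wall crossing $X^{\mathrm{ss}}(0) = X^{\mathrm{ss}}(\pm) \sqcup S_{\pm\lambda}$.
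\end{theorem}

\begin{proof}
This geometric input, which is also the starting point of \cite{BFK}, is due to Thaddeus \cite[Proposition 4.6]{Tha96} and Dolgachev and Hu \cite[Lemma 4.2.4]{DH98}.
\end{proof}

The following computation is standard; compare \cite{BFK,HL15}.

\begin{lemma}\label{lem:mu}
For any elementary wall crossing, $\eta_+-\eta_-$ is the $\lambda$-weight $\mu$ of $\omega_X^{-1}|_Z$.
\end{lemma}

\begin{proof}
For a representation $W$ of $\lambda$, let $n_\pm(W)$ be the sum of $|m|$ over its eigenvalues $\alpha^m$ with $\pm m > 0$, counted with multiplicity. Let $x \in Z$. Since $S_\lambda = G \times^P Y$, we have $T_xS_\lambda/T_xY \cong \mathfrak{g}/\mathfrak{p}$, and likewise for $-\lambda$. Hence $\eta_\pm = n_\mp(T_xX) - n_\mp(\mathfrak{g})$. As $G$ is reductive, $n_+(\mathfrak{g}) = n_-(\mathfrak{g})$. So $\eta_+-\eta_- = n_-(T_xX) - n_+(T_xX) = \mu$.
\end{proof}

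\subsection{Derived categories of the quotients}

In the situation of Theorem~\ref{thm:DHT}, Theorem~\ref{thm:main} applies to $X^{\mathrm{ss}}(0)$ and compares factorizations on the quotients $X \git \pm = [X^{\mathrm{ss}}(\pm)/G]$. For sheaves it reads as follows. As in \cite[Section 4.2]{BFK}, the quotient attached to the wall is formed from the component $Z$ of the semi-stable fixed locus.

\begin{corollary}\label{cor:git}
In the situation of Theorem~\ref{thm:DHT}, assume that $C \cong \lambda \times G_\lambda$, and fix $d \in \mathbb{Z}$.
\begin{enumerate}
\item If $\mu > 0$, there is a semi-orthogonal decomposition
\[
 \dbcoh{X \git +} = \langle \Upsilon_d^+, \ldots, \Upsilon_{d+\mu-1}^+, \Phi_d^+ \rangle,
\]
where each $\Upsilon_j^+$ is a fully-faithful functor from $\dbcoh{[Z/G_\lambda]}$ and $\Phi_d^+$ is a fully-faithful functor from $\dbcoh{X \git -}$.
\item If $\mu = 0$, there is an exact equivalence $\dbcoh{X \git -} \cong \dbcoh{X \git +}$.
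\item If $\mu < 0$, then a) holds with $+$ and $-$ interchanged and $\mu$ replaced by $-\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replace $G$ by $G \times \Gm$, with the new factor acting trivially. Let $\cL$ be the line bundle given by the standard character of that factor, and let $w = 0$. Decomposing under the new factor identifies factorizations with bounded complexes of $G$-equivariant coherent sheaves, and their derived category with the usual bounded derived category. Apply Theorem~\ref{thm:main}, with $d-\min(\eta_+,\eta_-)$ in place of $d$, and Lemma~\ref{lem:mu}. Finally, twisting by powers of the character $C \to \lambda$ identifies each $\dbcoh{\cZ}_j$ with $\dbcoh{\cZ}_0 = \dbcoh{[Z/G_\lambda]}$.
\end{proof}

\end{document}
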